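\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\begin{center}
{\Large\bf Kepler problem in Finsler space\\ and the drift of planetary distances}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1cm}

\begin{abstract}
Planetary motion is studied in a space with an arbitrary constant Finsler structure. The drift of the mean radar distance is derived from the equations of motion. It is of second order in the anisotropy, and at this order it vanishes for every reversible structure. For a Randers structure with parameter $\lambda$ and a nearly circular orbit it is $\dot R=\pm(\pi/2)\lambda^2R/T$, which replaces the heuristic law of Li and Chang. The drift cannot accumulate indefinitely, and it is tied to a first-order change of the eccentricity vector. For a preferred direction in the ecliptic, published perihelion data give $\lambda\lesssim5\times10^{-13}$, six orders of magnitude below the value proposed to explain the increase of the astronomical unit. We also prove an exact mean form of Kepler's third law. In a reversible plane it replaces $\pi$ by the Holmes--Thompson area of the unit disc, and it leads to a rigidity theorem of Bertrand type.
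\begin{flushleft}
Key words: Finsler geometry, Kepler problem, astronomical unit\\
PACS numbers: 02.40.-k, 04.50.Kd, 95.10.Ce
\end{flushleft}
\end{abstract}

\newpage

Radio ranging fixes the distances between the inner planets at the metre level, so that a slow change of these distances is a test of gravitation. Krasinsky and Brumberg \cite{KB} reported a trend in the astronomical unit,
\begin{equation}\label{KB}
d{\rm AU}/dt=15\pm4~{\rm m/century}.
\end{equation}
Cosmic expansion, solar mass loss, tides \cite{Miura} and velocity-dependent forces \cite{Iorio11} have been examined as causes; see the review \cite{Iorio15}. Pitjeva and Pitjev \cite{PP12} later traced (\ref{KB}) to a correlation between fitted parameters and found $1.2\pm3.2$ m/century ($3\sigma$). The unit was fixed by convention in 2012. It remains a physical question whether a given geometry makes the orbits drift, and how fast.

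Li and Chang \cite{LC} proposed that Finsler geometry does so. They found the length $2\pi(1+3\lambda^2/16)$ for the indicatrix of a weak Randers structure, and identified the corresponding excess area with the area gained by an orbit in one period $T$. This gives
\begin{equation}\label{LC}
\dot R=\tfrac34\lambda^2R/T
\end{equation}
for the orbital radius, and $\lambda\approx1.1\times10^{-6}$. Their argument uses no Finslerian equation of motion, and the dynamical studies known to us treat other cases. L\"ammerzahl, Perlick and Hasse \cite{LPH} bounded spherically symmetric Finsler perturbations, which have no preferred direction. Hees {\it et al.} \cite{Hees} used perihelia and nodes to bound the tensor coefficients of the Standard-Model Extension. Gutzwiller's anisotropic Kepler problem \cite{Gutzwiller} has a quadratic kinetic energy. Montgomery and Shanbrom \cite{MS} asked which of Kepler's laws make sense in a metric space. Albouy \cite{Albouy} discussed a non-Euclidean generalization with centripetal acceleration, which the Finslerian acceleration in general is not.

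In this Letter, we treat the problem dynamically for every constant Finsler structure. We first obtain an exact bound (\ref{bound}) on the total change of the mean distance and an exact third law (\ref{third}). We then derive the drift law (\ref{bracket}), and its Randers form (\ref{randers}) for arbitrary eccentricity. Next we ask when all orbits are closed. Finally we compare with the planetary data.

A constant Finsler structure is a function $F(y)$, smooth and positive for $y\ne0$ and positively homogeneous of degree one, such that $g_{ij}=\partial^2(F^2/2)/\partial y^i\partial y^j$ is positive definite \cite{BCS}. It is reversible if $F(-y)=F(y)$. The space has dimension $d=2$ or $3$, and the Sun is at rest at the origin. For a planet with velocity $v=\dot x$ we take
\begin{equation}\label{L}
L=\frac12F(v)^2+\frac{\mu}{W(x)},\qquad \mu=GM_\odot .
\end{equation}
Here $W$ is any function that is smooth and positive for $x\neq0$ and positively homogeneous of degree one. Thus every attractive inverse-distance potential is covered. The natural choices are $W=F(\pm x)$. For them $U=-\mu/W$ solves a Finsler--Laplace equation \cite{FK} in three dimensions, because the Legendre transform of $\pm dU$ is the divergence-free field $\pm\mu x/W^3$. The Randers case is
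\begin{equation}\label{Rdef}
F=|y|+b\cdot y,\qquad W=|x|+s\,b\cdot x,\qquad \lambda=|b| .
\end{equation}
The natural choices are now $s=\pm1$, while $s=0$ keeps Newton's potential. The discs $F\le R$ of Ref.~\cite{LC} correspond to $s=1$.

The momentum is $p=g(v)v=F(v)\nabla F(v)$. The Hamiltonian is $H=\frac12F^*(p)^2-\mu/W$, where $F^*$ is the dual norm and $F^*(p)=F(v)$. On a bound orbit we write the energy as $E=-\mu/2a$, so that $a$ is an exact constant. We put $n=\sqrt{\mu/a^3}$ and $T=2\pi/n$. A signal obeying $F(v)=c$ measures, by its round-trip time, the radar distance
\[
\rho(x)=\tfrac12\left[F(x)+F(-x)\right].
\]
In the Randers case $\rho=|x|$.

Let $D=x\cdot p$. Euler's relation and the conservation of energy give the virial identity
\begin{equation}\label{virial}
\dot D=F(v)^2-\frac{\mu}{W}=\frac{\mu}{W}-\frac{\mu}{a}.
\end{equation}
We call the interval between two consecutive upward zeros of $D$ a cycle. In Newton's theory it runs from one perihelion to the next. We define the mean distance $R$ on a cycle as the harmonic time average, $1/R=\av{1/\rho}$. By (\ref{virial}), $\av{1/W}=1/a$ on every cycle. Hence {\it for all $F$ and $W$, and on every cycle,}
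\begin{equation}\label{bound}
\min\frac{\rho}{W}\le\frac Ra\le\max\frac{\rho}{W},
\end{equation}
where the extrema are taken over directions. In particular, $R=a$ exactly if $F$ is reversible and $W=F$. For (\ref{Rdef}), $R/a$ stays between $1/(1+|s|\lambda)$ and $1/(1-|s|\lambda)$. No drift can therefore continue indefinitely.

We next find the value of $\pi$ that enters the dynamics. Let $K_F=\{F\le1\}$ and $K_W=\{W\le1\}$. For a subspace $\Pi$ of dimension $j$ define
\[
{\cal M}(\Pi)=\omega_j^{-2}\,|K_W\cap\Pi|\;|(K_F\cap\Pi)^\circ| .
\]
The circle denotes the polar body in the dual of $\Pi$, and $\omega_j$ is the volume of the Euclidean unit $j$-ball. Restrict (\ref{L}) to $\Pi$. Over a point with $W=\ell$, the momenta with $H\le E$ fill the polar body scaled by $(2\mu/\ell-\mu/a)^{1/2}$. The phase volume is thus a Beta integral,
\begin{equation}\label{vol}
V(\Pi)=\omega_j^2{\cal M}(\Pi)\int_0^{2a}j\ell^{j-1}\Big(\frac{2\mu}{\ell}-\frac\mu a\Big)^{j/2}d\ell
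=\frac{2}{j!}\,{\cal M}(\Pi)\,\big(2\pi\sqrt{\mu a}\,\big)^j .
\end{equation}

Now distribute the orbits of energy $E$ with the invariant measure $\delta(H-E)\,dx\,dp$, whose total mass is $dV(\mathbb R^d)/dE$. Let $\Pi$ be a hyperplane through the Sun, written as $x^d=0$. The upward flux through it is
\[
\int\delta(H-E)\,\delta(x^d)\,\max(\partial H/\partial p_d,0)\,dx\,dp .
\]
Since $H$ is convex in $p_d$, the integral over $p_d$ is $1$ where $\min_{p_d}H<E$ and $0$ where this minimum exceeds $E$. The minimum is the Hamiltonian of the problem restricted to $\Pi$, so the flux equals $V(\Pi)$. Colliding orbits form a null set, because the flux through the surface $W=\ell$ is $O(\ell^{(d-1)/2})$ as $\ell\to0$.

The mean period $\bar T$ is the reciprocal of the mean number of upward crossings per unit time. It equals the total mass divided by the flux, as in Kac's formula \cite{Kac}. Since $d(2\pi\sqrt{\mu a})/dE=T$, we find that {\it for all $F$ and $W$,}
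\begin{equation}\label{third}
\bar T=\frac{{\cal M}(\mathbb R^d)}{{\cal M}(\Pi)}\;2\pi\sqrt{a^3/\mu}.
\end{equation}
For a reversible plane with $W=F$ we have ${\cal M}(\Pi)=1$ on every line, and
\begin{equation}\label{piF}
\bar T=2\pi_F\sqrt{a^3/\mu},\qquad \pi_F=\frac{|K_F|\,|K_F^\circ|}{\pi}.
\end{equation}
This $\pi_F$ is the Holmes--Thompson area \cite{HT} of the unit disc. The inequalities of Mahler and of Blaschke and Santal\'o \cite{Schneider} state that
\begin{equation}\label{BS}
8/\pi\le\pi_F\le\pi ,
\end{equation}
with equality on the right only if $K_F$ is an ellipse, that is, only if $F$ is Euclidean.

For the Randers plane with $s=1$, the two areas are $\pi(1-\lambda^2)^{-3/2}$ and $\pi$. For a line at an angle $\vartheta$ to $b$, Eq.~(\ref{third}) gives $\bar T/T=(1-\lambda^2\cos^2\vartheta)(1-\lambda^2)^{-3/2}$. The Finslerian change of $\pi$ is thus a fixed factor in the period. It does not add up from one revolution to the next.

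Nevertheless $R$ can drift within the limits (\ref{bound}). Write $r=|x|$ and
\[
F=|y|\,[1+f(\hat y)],\qquad W=r\,[1+w(\hat x)],
\]
where $f$ and $w$ are a small number $\epsilon$ times fixed smooth functions of the direction. Let $f_+$ and $f_-$ be the even and odd parts of $f$. Then
\[
H=\frac{|p|^2}{2}-\frac\mu r+H_1+O(\epsilon^2),\qquad H_1=-|p|^2f(\hat p)+\frac{\mu\,w(\hat x)}{r}.
\]
Consider an unperturbed ellipse with eccentricity $e$ and eccentric anomaly $u$. Put $\eta=\sqrt{1-e^2}$, $\beta=e/(1+\eta)$ and $z=e^{iu}$. Let $\theta$ and $\phi$ be the polar angles of $x$ and $p$, measured from the perihelion in the sense of the motion. We have $n\,dt=(r/a)\,du$, $r|p|^2=\mu(1+e\cos u)$ and
\begin{equation}\label{angles}
e^{i\theta}=\frac{z-\beta}{1-\beta z},\qquad
e^{i\phi}=iz\left(\frac{1-\beta^2z^{-2}}{1-\beta^2z^2}\right)^{1/2}.
\end{equation}
Both $e^{i\theta}$ and $e^{2i\phi}$ are holomorphic in $|z|\le1$, with values $-\beta$ and $\beta^2$ at $z=0$. Under $u\to u+\pi$, both $\cos u$ and $e^{i\phi}$ change sign. Under $u\to-u$, $\phi$ goes to $\pi-\phi$. It follows that for $m\ge0$
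\begin{equation}\label{moments}
\Big\langle\frac{\mu e^{im\theta}}{r}\Big\rangle=\frac\mu a(-\beta)^m,\qquad
\av{|p|^2e^{im\phi}}=\frac\mu a\times\begin{cases}\beta^m,& m\ \text{even},\\ i\kappa_m,& m\ \text{odd},\end{cases}
\end{equation}
where
\[
\kappa_m=\frac{e}{2\pi}\int_0^{2\pi}\cos u\,\sin m\phi\;du=\binom{m/2}{(m-1)/2}\beta^m\left[1+O(\beta^2)\right].
\]
The last form follows from the binomial expansion of (\ref{angles}). It shows that no $\kappa_m$ vanishes identically.

The two averages in (\ref{moments}) coincide for every even $m$. Therefore $\av{|p|^2f_+(\hat p)}=\av{\mu f_+(\hat x)/r}$ on every ellipse, and
\begin{equation}\label{AB}
\av{H_1}=A+B,\qquad A=\Big\langle\frac{\mu\,(w-f_+)(\hat x)}{r}\Big\rangle,\qquad B=-\av{|p|^2f_-(\hat p)} .
\end{equation}
The same function $A$ governs the radar distance. Indeed $\rho=r(1+f_+)$, so that $\mu/\rho-\mu/W=\mu(w-f_+)/r+O(\epsilon^2)$.

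Let $e$ lie in a compact subinterval of $(0,1)$. The surface $D=0$ is then transverse to the flow, and a cycle depends smoothly on its initial point and on $\epsilon$. From the exact relation $\av{1/W}=1/a$ we get
\[
\frac\mu R=\frac\mu a+A+\epsilon^2A_2 ,
\]
where $A$ is evaluated at the initial point and $A_2$ is a smooth function of that point and of $\epsilon$. During one cycle any Keplerian first integral $X$ changes by $T\{X,A+B\}+O(\epsilon^2)$; this is first-order averaging \cite{AKN}. Since $A=O(\epsilon)$, it changes by $T\{A,B\}+O(\epsilon^3)$. The initial point moves by $O(\epsilon)$, so $\epsilon^2A_2$ changes by $O(\epsilon^3)$. Let $\dot R$ denote the change of $R$ from one cycle to the next, divided by $T$. We have obtained the drift law: {\it for all $f$ and $w$,}
\begin{equation}\label{bracket}
\frac{\dot R}{R}=-\frac a\mu\,\{A,B\}+O(n\epsilon^3).
\end{equation}
If $F$ is reversible then $B=0$. Thus a drift at second order requires an irreversible structure, whatever the potential.

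We now evaluate (\ref{bracket}) for (\ref{Rdef}). Let $P$ point to the perihelion, let $N$ be the orbit normal, and let $Q=N\times P$. Subscripts denote components along these unit vectors. By (\ref{moments}),
\[
A=-\frac\mu a\,s\beta\,b_P,\qquad B=-\frac\mu a\,\kappa\,b_Q,\qquad
\kappa\equiv\kappa_1=\frac{2\eta}{\pi e}\left[{\rm K}(e)-{\rm E}(e)\right],
\]
where ${\rm K}$ and ${\rm E}$ are the complete elliptic integrals of modulus $e$.

The angular momentum is $J=na^2\eta N$. The component of $\dot J$ along an axis is minus the derivative of $A+B$ under rotation about that axis. The perihelion turns within the orbital plane at the rate $\dot\psi=\partial(A+B)/\partial|J|$, taken at fixed $a$, $P$ and $Q$. With a prime for $d/de$, these rules give
\begin{equation}\label{rates}
\begin{gathered}
\dot e=\frac{n\eta}{e}(\kappa b_P-s\beta b_Q),\qquad
\dot\psi=\frac{n\eta}{e}(\kappa' b_Q+s\beta' b_P),\\
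\dot N=\frac{nb_N}{\eta}(\kappa P-s\beta Q).
\end{gathered}
\end{equation}
The leading term of (\ref{bracket}) is $s\,d(\beta b_P)/dt$. Using $\dot P=\dot\psi Q-(\dot N\cdot P)N$ and $\beta'=\beta/e\eta$, we obtain
\begin{equation}\label{randers}
\frac{\dot R}{R}=s\,n\beta\left(\frac{\kappa}{e^2}\,b_P^2+\frac{\eta\kappa'}{e}\,b_Q^2-\frac{\kappa}{\eta}\,b_N^2\right)+O(n\lambda^3).
\end{equation}

For small $e$, both $\beta$ and $\kappa$ equal $e/2+O(e^3)$. Take $b$ in the orbital plane, as in Ref.~\cite{LC}, and let ${\bf e}=eP$. Up to relative corrections of order $e^2$, the leading terms are
\begin{equation}\label{small}
\dot R=s\,\frac{\pi}{2}\,\frac{\lambda^2R}{T},\qquad
\dot{\bf e}=\frac n2\,\Lambda,\qquad \Lambda=b+sN\times b .
\end{equation}
So the dependence on $\lambda$, $R$ and $T$ in (\ref{LC}) does follow from dynamics, but the coefficient is $s\pi/2$ instead of $3/4$. The dynamics also supplies a first-order effect that is absent from Ref.~\cite{LC}. Since $|\Lambda|^2=(1+s^2)\lambda^2$, Eq.~(\ref{small}) implies, for every $s$,
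\begin{equation}\label{tie}
\frac{|\dot R|}{R}\le\frac{|\dot{\bf e}|^2}{2n}=\frac n8\,|\Lambda|^2 .
\end{equation}

Equation (\ref{moments}) also identifies the structures that escape all such first-order effects. {\it The first-order secular changes of ${\bf e}$ and $N$ vanish on all orbits if and only if $f$ is even and $w-f$ is constant.} Under these conditions $A+B$ depends only on $a$, which proves sufficiency. Conversely, if $\dot e=0$ on all orbits, then $A+B$ is unchanged when the perihelion is rotated within any plane through the Sun. Let $f_m$ and $w_m$ be the Fourier coefficients of $f$ and $w$ in that plane. For even $m>0$ we get $w_m=f_m$. For odd $m$ we get $(-\beta)^mw_m=\pm i\kappa_mf_m$, with one sign for each sense of the motion, and so $w_m=f_m=0$. Any two directions lie in a common plane, and the claim follows.

All reversible structures with $W=F$ therefore keep the orbits closed to first order. In the spirit of Bertrand's theorem \cite{Bertrand}, we ask whether the orbits can be exactly closed. We work in the plane, with no smallness assumption, and prove the following.

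{\it The longitude is monotone along every bound orbit if and only if $F$ is reversible and $W/F$ is constant. Suppose that this holds, and that every non-radial bound orbit is periodic. Then $\pi_F/\pi$ is rational. Moreover, $F$ is Euclidean if all these orbits close within five revolutions. It is also Euclidean, however many revolutions they need, if it is sufficiently $C^3$-close to a Euclidean norm.}

Let $h=x\wedge v$. Let $\theta$ and $\phi$ now be the polar angles of $x$ and $v$ from a fixed axis, and put $\gamma=\phi-\theta$. If the longitude is monotone, then $\dot h=x\wedge\dot v$ vanishes whenever $v$ is a positive multiple of $\pm x$. At such a point $\dot p=g(v)\dot v$ is parallel to $p=g(v)v$. Hence $\nabla W(x)$ is parallel to both $\nabla F(x)$ and $(\nabla F)(-x)$. By Euler's relation, $W(x)/F(x)$ and $W(x)/F(-x)$ are then constant, and $F$ is reversible.

Conversely, let $F$ be reversible and $W=F=\rho$, a constant ratio being absorbed into $\mu$. Choose units with $\mu=a=1$. Motion along a ray solves the equations. By uniqueness, $h$ keeps its sign on every other orbit, which proves the first assertion.

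We need to control the size of $h$ when $h>0$. Below, $C$ denotes constants that depend only on $F$. From $\dot v=-g(v)^{-1}\nabla F(x)/\rho^2$ and $\nabla F(x)=g(x)x/\rho$ we get
\[
\dot h=-\frac{x\wedge g(v)^{-1}g(x)x}{\rho^3},\qquad
\dot\phi=\frac{F(v)\,\nabla F(x)\wedge\nabla F(v)}{|v|^2\rho^2\det g(v)} .
\]
The first numerator vanishes at $\gamma=0$ and $\gamma=\pi$. So does its $\phi$-derivative, because $y^j\partial g_{ij}/\partial y^k=0$. Thus $|\dot h|\le C\sin^2\gamma/r$. By strong convexity and reversibility, $\nabla F(x)\wedge\nabla F(v)$ lies between two positive multiples of $\sin\gamma$. Thus $h\dot\phi\ge\sin^2\gamma/(Cr)$, and $|\dot h|\le Ch\dot\phi$. Since $0<\gamma<\pi$, integration gives
\begin{equation}\label{hbound}
|\Delta\log h|\le C\,(|\Delta\theta|+\pi).
\end{equation}

The longitude is unbounded in both directions of time. Otherwise (\ref{hbound}) would bound $h$ from below, and the energy estimate $h\le C\sqrt r$ would exclude a collision. The orbit would then exist for all time in that direction with $\dot\theta=h/r^2$ bounded below, a contradiction.

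The states with $h>0$ on a fixed ray therefore form a global section of the direct orbits. In the coordinates $\rho$ and $p_\rho=D/\rho$, this section is the connected region $p_\rho^2<2/\rho-1$, of area $2\pi$. Its return map $\Psi$ is an area-preserving diffeomorphism. The integral of the return time over the section is the measure of the direct orbits. By (\ref{vol}) this is $\frac12\,dV(\mathbb R^2)/dE=4\pi\pi_F$.

Now suppose that all non-radial orbits are periodic. A pointwise periodic homeomorphism of a connected manifold has finite order \cite{Montgomery}. Let $q$ be the order of $\Psi$. Some orbit needs exactly $q$ revolutions to close. Indeed, for $0<j<q$ the map $\Psi^j$ is a nontrivial isometry of an averaged Riemannian metric, so its fixed set is nowhere dense.

Followed for $q$ revolutions, the direct orbits form a smooth connected family of closed orbits of the same energy. By Maupertuis' principle they have the same action $\oint p\,dx$. By (\ref{virial}), this action and $\oint dt/\rho$ both equal the elapsed time $T_q$. Averaging $T_q$ over the section, we find that on every orbit
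\begin{equation}\label{Tq}
T_q=2q\pi_F .
\end{equation}
The comparison of a common period with a phase volume goes back to Weinstein \cite{Weinstein}. Contact volumes are used for Gutzwiller-type problems in Ref.~\cite{Hu}.

We compute $T_q$ in a second way, from nearly radial orbits. Define $\chi$ and $\chi^*$ by $D=\rho F(v)\chi$ and $\dot\rho=F(v)\chi^*$. They are smooth functions of $\theta$ and $\phi$ with values in $[-1,1]$. Both equal $1$ at $\gamma=0$ and $-1$ at $\gamma=\pi$. Hence $1-\chi^2$ and $1-\chi\chi^*$ are $O(\sin^2\gamma)$. For $Z=1-\rho+iD$, Eq.~(\ref{virial}) and $\rho^2F(v)^2=2\rho-\rho^2$ give
\begin{align*}
|Z|^2&=1-\rho^2F(v)^2(1-\chi^2)=1+O(h^2),\\
\rho\,{\rm Im}(\bar Z\dot Z)&=1-\rho^2F(v)^2(1-\chi\chi^*)=1+O(h^2).
\end{align*}
So $d\arg Z=[1+O(h^2)]\,dt/\rho$. Let the initial value of $h$ tend to zero. By (\ref{hbound}), $h\to0$ uniformly over the $q$ revolutions. The winding number of $Z$ then tends to $T_q/2\pi$, which must be an integer $k$. With (\ref{Tq}),
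\begin{equation}\label{rational}
\pi_F/\pi=k/q .
\end{equation}
If $F$ is not Euclidean, (\ref{BS}) gives $k<q$ and $1-1/q\ge8/\pi^2>4/5$. This requires $q\ge6$.

It remains to treat a nearly Euclidean norm. We write it as $F=|y|e^{f(\phi)}$, with $f$ of period $\pi$ and $\|f\|_{C^3}\le\delta$. By the implicit function theorem, a linear change of coordinates near the identity removes the Fourier coefficients $f_0$ and $f_{\pm2}$. Such a change preserves $\pi_F$ and the hypotheses. Let $\|\cdot\|$ be the $H^1$ norm; the constants below are independent of $f$. The polar body has support function $e^f$, so
\begin{equation}\label{mahler2}
\frac{\pi_F}{\pi}=\av{e^{-2f}}\,\av{e^{2f}(1-f'^2)}=1-\sum_m(m^2-4)|f_m|^2+O(\delta)\|f\|^2 .
\end{equation}
Here the averages are over the angle, and the sum runs over even $m$ with $|m|\ge4$.

Consider the map that advances an orbit by half a revolution and then reverses the signs of $x$ and $p$. For $f=0$ it sends ${\bf e}$ to $-{\bf e}$. The circular orbit is thus a nondegenerate fixed point, and it persists for small $\delta$. Rescale the resulting orbit to have period $2\pi$, keeping $\mu=1$. Then
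\[
x=e^{\xi+i(t+\zeta)},
\]
where $\xi$ and $\zeta$ are real, have period $\pi$, and are $O(\delta)$ in $C^1$. We choose the origin of time so that $\av\zeta=0$. By (\ref{virial}), $\av L=3/(2a)$. By (\ref{Tq}) and scaling, $2\pi=2\pi_Fa^{3/2}$. Convexity therefore gives
\begin{equation}\label{convex}
\pi_F/\pi=\left(\tfrac23\av L\right)^{3/2}\ge\av L-\tfrac12 .
\end{equation}

The velocity has polar angle $t+\zeta+\pi/2-\arctan[\dot\xi/(1+\dot\zeta)]$. Write $f=f(t)$ and $\tilde f=f(t+\pi/2)$. In the expansion of $\av L$ the linear terms vanish, and
\[
\av L=\tfrac32+{\cal Q}+O(\delta)\left(\|f\|^2+\|\xi\|^2+\|\zeta\|^2\right),
\]
where
\begin{align*}
{\cal Q}&=\big\langle \tilde f'(\zeta-\dot\xi)+(\xi+\tilde f)^2+2(\xi+\tilde f)\dot\zeta+\tfrac12(\dot\xi^2+\dot\zeta^2)-f'\zeta+\tfrac12(\xi+f)^2\big\rangle\\
&=\big\langle\tfrac12(\dot\zeta+2\xi+f+\tilde f)^2+\tfrac12(\dot\xi^2-\xi^2)-\tilde f'\dot\xi-f\xi+\tfrac12\tilde f^2-f\tilde f\big\rangle .
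\end{align*}
Only even harmonics occur. The part of ${\cal Q}$ that is quadratic in $(\xi,\zeta)$ is therefore coercive in $H^1$; its zero mode is $\frac32\xi_0^2$. Since $\tilde f_m=(-1)^{m/2}f_m$, minimization mode by mode gives $\min{\cal Q}=-\sum\alpha_m|f_m|^2$, with
\[
\alpha_m=\frac{m^2-4}{2}\quad(m/2\ {\rm odd}),\qquad
\alpha_m=\frac{m^2(m^2+3)}{2(m^2-1)}\quad(m/2\ {\rm even}).
\]
By coercivity, the remainder lowers this minimum by at most $C\delta\|f\|^2$. For $|m|\ge4$ we have $\alpha_m\le\frac{38}{45}(m^2-4)$, with equality at $|m|=4$. Comparing (\ref{mahler2}) with (\ref{convex}), we find
\[
\frac{7}{45}\sum_m(m^2-4)|f_m|^2\le C\delta\|f\|^2 .
\]
For small $\delta$ this forces $f=0$, and the proof is complete. We have not excluded norms far from Euclidean whose orbits all close with $q\ge6$.

We now turn to the solar system. As in Ref.~\cite{LC}, we read (\ref{KB}) as a drift of the orbital radius and take $b$ in the ecliptic. For $s=1$, Eq.~(\ref{small}) reproduces 15 m/century for the Earth with $\lambda=8.0\times10^{-7}$. The resulting rates for the inner planets are listed in Table 1. By (\ref{tie}), however, such a drift requires $|\dot{\bf e}|\ge3.5\times10^{-6}$ per year for any $s$. The centre of the Earth's orbit would move by more than 500 km each year.

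The observed perihelia turn this into a bound. By (\ref{small}), the longitude of perihelion acquires the extra rate
\[
\Delta\dot\varpi=\frac{n}{2e}\,\Lambda_Q .
\]
Table 2 lists the supplementary advances from the EPM2011 ephemerides \cite{PP13} and the corresponding values of $\Lambda_Q$. Allowing three times the quoted uncertainty, we have $|\Lambda_Q|<2.0\times10^{-13}$ for the Earth and $|\Lambda_Q|<3.6\times10^{-13}$ for Mars. The sine of the angle between their apsidal lines is $0.80$, so $|\Lambda|\lesssim(2.0+3.6)\times10^{-13}/0.80=7\times10^{-13}$. The neglected terms of order $e^2$, and the inclination of Mars, affect this at about the one per cent level. With (\ref{tie}) we obtain
\begin{equation}\label{final}
\begin{gathered}
\lambda\lesssim5\times10^{-13}\quad(s=\pm1),\\
|\dot R_\oplus|\lesssim6\times10^{-12}~{\rm m/century}\quad({\rm any}\ s).
\end{gathered}
\end{equation}
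The independent INPOP10a advances \cite{Fienga}, $-0.2\pm0.9$ and $-0.04\pm0.15$ mas/century for the same two planets, give $\lambda\lesssim2\times10^{-12}$ in the same way.

For comparison, inserting the direct limit on $d{\rm AU}/dt$ from Ref.~\cite{PP12} into (\ref{LC}) gives only $\lambda\lesssim6\times10^{-7}$. Even the value $\dot a/a=(1.35\pm0.32)\times10^{-14}$ per century found there for the Earth gives only $\lambda\lesssim2\times10^{-8}$.

A vector $b$ normal to the ecliptic does not rescue the explanation. For $|s|=1$, Eq.~(\ref{randers}) would require $\lambda\approx5\times10^{-5}$. By (\ref{rates}), the orbital plane of Mercury would then turn by about one degree per century.

The bounds (\ref{final}) refer to the model (\ref{L}), with a constant structure and the Sun at rest. They use published supplementary advances and are not a new fit of an ephemeris. A dedicated fit, which could also use the predicted $\dot e$, may change them. The Moon requires a three-body treatment, which we have not attempted. The lunar agreement reported in Ref.~\cite{LC} rests on $\lambda\sim10^{-6}$, which the planets exclude within this model.

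\begin{table}[ht]
\caption{Rates from Eq.~(\ref{small}) for $s=1$ and $\lambda=8.0\times10^{-7}$, in the limit of small eccentricity.}
\begin{center}
\begin{tabular}{c|cccc}
\hline
Planet & $a$ (AU) & $T$ (years) & $\dot R$ (m/century) & $|\dot{\bf e}|$ ($10^{-6}$/year)\\ \hline
Mercury & 0.387 & 0.241 & 24.2 & 14.8\\
Venus & 0.723 & 0.615 & 17.7 & 5.8\\
Earth & 1.000 & 1.000 & 15.0 & 3.6\\
Mars & 1.524 & 1.881 & 12.2 & 1.9\\ \hline
\end{tabular}
\end{center}
\end{table}

\begin{table}[ht]
\caption{Eccentricities and longitudes of perihelion at J2000, the supplementary advances of Ref.~\cite{PP13}, and $\Lambda_Q=2e\,\Delta\dot\varpi/n$.}
\begin{center}
\begin{tabular}{c|cccc}
\hline
Planet & $e$ & $\varpi$ (deg) & $\Delta\dot\varpi$ (mas/century) & $\Lambda_Q$ ($10^{-13}$)\\ \hline
Mercury & 0.2056 & 77.5 & $-2.0\pm3.0$ & $-15\pm23$\\
Venus & 0.0068 & 131.6 & $2.6\pm1.6$ & $1.7\pm1.0$\\
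Earth & 0.0167 & 102.9 & $0.19\pm0.19$ & $0.49\pm0.49$\\
Mars & 0.0934 & 336.1 & $-0.020\pm0.037$ & $-0.54\pm1.00$\\ \hline
\end{tabular}
\end{center}
\end{table}

\clearpage
\end{document}
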